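\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\title{The largest entry of a random doubly stochastic matrix\\
and extreme coordinates in polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition*}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\begin{abstract}
We prove that the largest entry of a uniformly random $n\times n$ doubly
stochastic matrix equals $(2\log n+\gamma_n)/n$, where $\gamma_n$ converges to
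the Gumbel distribution. This is a special case of a theorem on polytopes
$\{x\in\BR^N:x\ge0,\ Ax=b\}$ with an arbitrary matrix $A$. If the leverage of
every coordinate at the barycentre is $o(1/\log^2N)$, then the largest
coordinates of a random point behave like those of independent exponential
variables. For a polytope whose symmetries act transitively on the coordinates,
the condition says that the number of independent equations is
$o(N/\log^2N)$. It cannot be weakened.

The proof needs no asymptotic formula for the volume. We apply the theorem to
multidimensional stochastic arrays, to transportation polytopes with very
unequal sides, and to fractional perfect matchings of sparse expanders.
\end{abstract}

\section{Introduction}
A uniformly distributed point of a polytope
\begin{equation}\label{defP}
P=\{x\in\BR^N:x\ge0,\ Ax=b\}
\end{equation}
is a vector of independent exponential variables conditioned to satisfy the
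equations $Ax=b$. In the language of statistical physics, the uniform measure
is a microcanonical ensemble with many conservation laws, and the product
measure is the corresponding grand canonical ensemble. This is the basis of the
maximum entropy method of Barvinok and Hartigan~\cite{BH10}. Here we ask when
the two ensembles have the same extreme values. The best known instance is the
Birkhoff polytope of doubly stochastic matrices, for which the answer is given
in Theorem~\ref{thm-birkhoff}.

The case of one equation is classical. If $\xi$ is uniform on the simplex
$\{x\ge0,\ \sum x_j=N\}$, then any $o(N)$ of its coordinates are asymptotically
independent~\cite{DF}, and
\[
\lim_{N\to\infty}\BP\bigl\{\max_j\xi_j-\log N\le t\bigr\}=e^{-e^{-t}},
\]
see~\cite{Darling}. Both facts come from explicit formulas. Chatterjee,
Diaconis and Sly~\cite{CDS} studied a uniform $n\times n$ doubly stochastic
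matrix with the help of the volume formula of Canfield and McKay~\cite{CM}.
They showed that small blocks, multiplied by $n$, are close to arrays of
independent exponential variables, and that the largest entry is at most
$(2+\varepsilon)(\log n)/n$ with probability tending to one. This bound leaves
the limit law undetermined. For matrices with general margins, Barvinok~\cite{Bar}
compared the two ensembles on sums of many entries in the integer case, and Lyu
and Mukherjee~\cite{LM} developed the comparison for general laws of the entries.

The obstacle to a general theorem is that $\BP\{\xi\ge s\}$ is a ratio of two
volumes, those of the polytopes with right-hand sides $b-As$ and $b$. Let $m$ be
the rank of $A$. The general asymptotic formula for the volume in~\cite{BH10}
requires $m$ to be at most a small power of $N$. Finer asymptotic methods are
available for matrices with comparable sides and balanced
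margins~\cite{CM,BH12}, and they offer another possible route to our results in
that case. For an arbitrary $A$, the estimate of Barvinok and
Rudelson~\cite{BR} gives the volume within a factor $e^{O(m)}$. This is too
coarse for events of probability $1/N$. We shall estimate the ratio directly,
and this allows $m$ to be almost as large as $N$.

Let us fix the setting. The polytope~\eqref{defP} is always assumed to be
bounded and to contain a point with positive coordinates, and $N\ge2$. Every
convex polytope is affinely equivalent to one of this form. We denote by $\xi$
a uniform random point of $P$ and by $\bar x=\BE\xi$ the barycentre. The symbols
$|\cdot|$, $|\cdot|_1$, $|\cdot|_\infty$ stand for the $\ell^2$, $\ell^1$ and
$\ell^\infty$ norms, and $\one=(1,\dots,1)$.

\begin{definition*}
For a vector $z$ with positive coordinates, let $\Pi^z$ be the orthogonal
projection of $\BR^N$ onto the row space of $A\diag(z)$. The diagonal entry
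$\Pi^z_{jj}$ is the \textit{leverage} of the $j$-th coordinate at $z$. We put
$\theta(z)=\max_j\Pi^z_{jj}$.
\end{definition*}

The leverages add up to $m$, so $\theta(z)\ge m/N$. The number $\Pi^z_{jj}$ is
the maximum of $z_j^2y_j^2/\sum_kz_k^2y_k^2$ over nonzero $y$ in the row space
of $A$. Hence
\begin{equation}\label{compare}
\theta(z')\le\omega^2\theta(z)\qquad\text{if}\quad
\max_j(z'_j/z_j)\le\omega\min_j(z'_j/z_j).
\end{equation}

The main result is in Section~\ref{sec-max}. It says that
\textit{the maximum of $\xi_j/\bar x_j$, centred by $\log N$, has a Gumbel limit
whenever $\theta(\bar x)\log^2N\to0$}. Nothing else is assumed about $A$, and
the condition is sharp.

The proof uses several known devices. We move between parallel sections of the
orthant by the affine scaling step of Dikin~\cite{Dikin}. To control this step
we must bound from below the least eigenvalue of a random matrix built from the
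dependent variables $\xi_j$. For this we use the trace exponential, as in the
matrix Chernoff bound~\cite{AW}, and we replace independence by integration by
parts in Guillemin's metric on the polytope~\cite{Gui}. Metrics of this kind
were applied to concentration on convex bodies by Klartag~\cite{Kla}. The only
substantial results that we quote are Pr\'ekopa's theorem~\cite{Pre} and the
Brascamp--Lieb variance inequality~\cite{BL}.

In Section~\ref{sec-centre} we replace the barycentre by the analytic centre,
which is easy to compute. Section~\ref{sec-birkhoff} treats doubly stochastic
matrices and their multidimensional analogues, and Section~\ref{sec-transport}
treats two families without symmetry. The last section gives the joint law of
the largest coordinates. We consider continuous measures only, so our theorems
do not cover integer contingency tables.

\section{Maximal coordinate}\label{sec-max}
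The letters $c$ and $C$ denote positive absolute constants, respectively small
and large enough. They may differ between statements.

\begin{theorem}\label{thm-main}
Let $\theta=\theta(\bar x)$ satisfy $\theta\log N\le c$. Then, for all
$s\in[0,\infty)^N$ with $|s|_1\le c/\theta$,
\begin{equation}\label{tails}
\Bigl|\log\BP\{\xi_j\ge s_j\bar x_j\text{ for all }j\}+|s|_1\Bigr|
\le C\theta\,(1+|s|_1)^2.
\end{equation}
For any sequence of polytopes with $N\to\infty$ and $\theta\log^2N\to0$, and
all $t\in\BR$,
\begin{equation}\label{gumbel}
\BP\bigl\{\max_j\xi_j/\bar x_j-\log N\le t\bigr\}\to e^{-e^{-t}}.
\end{equation}
\end{theorem}

\begin{remark*}
Boundedness of $\theta\log^2N$ is not enough for~\eqref{gumbel}. Let $P$ be the
product of $p$ simplices $\{x\in\BR^k:x\ge0,\ \sum x_j=k\}$. Then $N=pk$,
$\bar x=\one$, $\theta=1/k$, and $\BP\{\xi_j>u\}=(1-u/k)^{k-1}$ for $0\le u\le k$.
If $\theta\log^2N\to a\in(0,\infty)$, then $N\BP\{\xi_j>\log N+t\}\to e^{-t-a/2}$.
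Apply the union bound within each simplex and use the independence of different
simplices. The lower limit of the left side of~\eqref{gumbel} is then at least
$\exp(-e^{-t-a/2})$, which exceeds $e^{-e^{-t}}$.
\end{remark*}

The proof deforms the uniform measure, so we work with a wider family of
measures. After rescaling the coordinates we may assume that $\one\in P$. Put
\[
L=\ker A,\qquad R=L^\perp,\qquad\Pi=\Pi^\one,\qquad a_j=\Pi e_j,\qquad
\theta=\theta(\one).
\]
Thus $|a_j|^2\le\theta$ and $\sum_ja_ja_j^T=\Pi$. For $\alpha\ge1$ and
$\la\in\BR^N$, let
\[
\rho(x)=\prod_jx_j^{\alpha-1}e^{-\la_jx_j}
\]
on the open positive orthant, let $\rho=0$ elsewhere, and put
$W(u)=\int_L\rho(u+v)\,dv$. Denote by $\nu$ the probability measure on $P$ with
density $\rho/W(\one)$.

The function $W$ is finite, because all sections of the orthant parallel to $P$
are bounded. It is positive near $\one$, invariant under translations by $L$,
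and log-concave by Pr\'ekopa's theorem. So $\log W$ has a supergradient $y$ at
$\one$, and $y\in R$. Replacing $\la$ by $\la+y$ multiplies $W(u)$ by
$e^{-\ip yu}$ and leaves $\nu$ unchanged. After this replacement,
\begin{equation}\label{normal}
w(s):=W(\one+s)/W(\one)\le1\qquad\text{for all }s\in\BR^N.
\end{equation}
We call $\la$ \textit{normalized} if~\eqref{normal} holds.

\begin{proposition*}
Suppose that $\theta\log N\le c$, that $\la$ is normalized, and that $\nu$ has
barycentre $\one$. Then
\begin{equation}\label{wlower}
w(s)\ge(1-\theta)\exp\bigl(-512\alpha|\Pi s|^2\bigr)
\qquad\text{if }|\Pi s|\le\frac1{32\sqrt\theta},
\end{equation}
and
\begin{equation}\label{rates}
\alpha(1-C\theta)\le\la_j\le\alpha\qquad\text{for all }j.
\end{equation}
\end{proposition*}

\begin{proof}
In this proof $\BE$ is the expectation with respect to $\nu$. We put
$\beta=1/\theta$. By the choice of $c$, the number $\beta$ exceeds any required
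absolute multiple of $\log N$.

\smallskip
\textit{Step 1: the upper bound for $\la_j$.}
Translation by $te_j$ shows that, for $t\ge0$,
\[
e^{-\la_jt}w(-te_j)=\BE\bigl[(1-t/x_j)^{\alpha-1};\ x_j>t\bigr].
\]
Integrating in $t$, we get
\begin{equation}\label{mean}
\alpha\int_0^\infty e^{-\la_jt}w(-te_j)\,dt=\BE x_j=1.
\end{equation}
Since $w\le1$, this forces $\la_j\le\alpha$.

\smallskip
\textit{Step 2: a change of variables.}
For $x$ in the open orthant put $X=\diag(x)$, and let
\[
M=M(x)=\sum_jx_ja_ja_j^T,
\]
regarded as a positive definite operator on $R$. Define the $N\times N$ matrices
\[
G=M^{-1}\Pi,\qquad Q=I-XG,\qquad S=X^{1/2}GX^{1/2}.
\]
The matrix $G$ is symmetric and vanishes on $L$, and $\Pi XG=\Pi$, $GXG=G$.
Hence $Q$ is a projection onto $L$, the matrix $S$ is an orthogonal projection,
and $Q=X^{1/2}(I-S)X^{-1/2}$. Also
\begin{equation}\label{dG}
\partial_kG=-Ge_ke_k^TG.
\end{equation}
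Define vectors $\zeta=\zeta(x)$ and $\eta=\eta(x)$ by
\[
\zeta_j=\alpha-x_jG_{jj}-\la_jx_j,\qquad\eta=G\zeta,
\]
and let
\[
B=\{x\in P:\ x>0,\ M(x)\ge I/16\}.
\]
We claim that
\begin{equation}\label{laplace}
\BE\bigl[e^{\ip s\eta};\,B\bigr]\le\exp\bigl(256\alpha|\Pi s|^2\bigr)\,w(s)
\qquad\text{if }|\Pi s|\le\frac1{32\sqrt\theta}.
\end{equation}

Put $g=g(x)=Gs\in R$. On $B$ we have $|g|\le16|\Pi s|$, and therefore
$|g_j|=|\ip{a_j}g|\le1/2$. Consider the map $\Phi(x)=x+Xg$, with coordinates
$x_j(1+g_j)$. Since $\Pi Xg=\Pi s$, it sends $B$ into the positive part of
$\one+s+L$.

This map is injective on $B$. Indeed, let $\Phi(x)=\Phi(x')=y$ and $g'=g(x')$.
Then $x-x'\in L$ and $g-g'\in R$, so
\[
0=\ip{x-x'}{g-g'}=-\sum_j\frac{y_j(g_j-g'_j)^2}{(1+g_j)(1+g'_j)}.
\]
Thus $g=g'$, and so $x=x'$.

Let $\Gamma=\diag(g)$. By~\eqref{dG}, the differential of $\Phi$ is $I+Q\Gamma$.
The range of $Q\Gamma$ lies in $L$, so the Jacobian along $L$ equals
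\[
J=\det(I+Q\Gamma)=\det\bigl(I+(I-S)\Gamma(I-S)\bigr).
\]
The symmetric matrix $(I-S)\Gamma(I-S)$ has trace $\sum_jg_j(1-x_jG_{jj})$. Its
operator norm is at most $1/2$, and its Hilbert--Schmidt norm is at most $|g|$.
Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, we obtain
\begin{align*}
\log J&\ge\sum_jg_j(1-x_jG_{jj})-|g|^2,\\
\log\frac{\rho(\Phi(x))}{\rho(x)}&\ge\sum_jg_j(\alpha-1-\la_jx_j)-(\alpha-1)|g|^2.
\end{align*}
The right sides add up to $\ip g\zeta-\alpha|g|^2=\ip s\eta-\alpha|g|^2$. By
injectivity, $\int_B\rho(\Phi)J\le W(\one+s)$. This proves~\eqref{laplace}.

Apply~\eqref{laplace} with $s=te_j$, where $t=\beta/512\ge1$. Using $w\le1$, we get
\[
\BE\bigl[(\eta_j-\alpha)_+;B\bigr]\le\BE\bigl[e^{t(\eta_j-\alpha)};B\bigr]
\le e^{\alpha(256\theta t^2-t)}\le e^{-\beta/1024}.
\]
So the variable $Z=\sum_j(\eta_j-\alpha)_+$ satisfies
\begin{equation}\label{Z}
\BE[Z;B]\le Ne^{-\beta/1024}.
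\end{equation}
No lower bound on $\nu(B)$ has been used so far. The next two steps supply one.

\smallskip
\textit{Step 3: integration by parts.}
Let
\[
\tau=QX=X-XGX=X^{1/2}(I-S)X^{1/2}.
\]
This matrix is symmetric, its range is $L$, and $0\le\tau\le X$. From~\eqref{dG}
we get $\partial_k\tau=Qe_ke_k^TQ^T$. Hence
\[
\sum_k\partial_k\tau_{kj}=\sum_kQ_{jk}(1-x_kG_{kk}),\qquad
(\tau\nabla\log\rho)_j=\sum_kQ_{jk}(\alpha-1-\la_kx_k).
\]
For a vector field with values in $L$, the divergence in $\BR^N$ equals the
divergence along $L$. So, for a smooth function $F$,
\begin{equation}\label{generator}
\CL F:=\rho^{-1}\dv(\rho\,\tau\nabla F)=\tr(\tau\nabla^2F)+\ip{Q\zeta}{\nabla F}.
\end{equation}
Here $Q\zeta=\zeta-X\eta$, that is,
\begin{equation}\label{drift}
(Q\zeta)_j=\alpha-x_j(G_{jj}+\la_j+\eta_j).
\end{equation}

We take
\[
F=\tr e^{-\beta M},\qquad T=\tr\bigl(Me^{-\beta M}\bigr),\qquad u_0=e^{-\beta/16},
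\]
with traces over $R$. If $F<u_0$, then $M>I/16$. Let $\chi\ge0$ be a smooth
nonincreasing function that vanishes in a neighbourhood of $[u_0,\infty)$. The
field $v=\chi(F)\tau\nabla F$ extends smoothly to the boundary of $P$. Its
$j$-th coordinate is divisible by $x_j$, so it is tangent to every facet. The
function $\rho$ extends continuously to $P$ and has an integrable gradient. The
divergence theorem for $\rho v$ gives
\[
\BE\bigl[\chi(F)\CL F\bigr]=-\BE\bigl[\chi'(F)\ip{\tau\nabla F}{\nabla F}\bigr]\ge0.
\]
Since $\CL F$ is bounded on $B$, we may let $\chi$ increase to the indicator of
$(-\infty,u_0)$. Thus
\begin{equation}\label{flux}
\BE[\CL F;\ F<u_0]\ge0.
\end{equation}

We now bound $\CL F$ from above. Put $p_j=\ip{a_j}{e^{-\beta M}a_j}\ge0$. Then
\[
\partial_jF=-\beta p_j,\qquad\sum_jp_j=F,\qquad\sum_jx_jp_j=T.
\]
The second derivative of $\tr e^{-\beta M}$ in the direction of a symmetric
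operator $H$ is
\[
\beta^2\int_0^1\tr\bigl(He^{-u\beta M}He^{-(1-u)\beta M}\bigr)\,du\ge0.
\]
So $\nabla^2F\ge0$. Taking $H=a_ja_j^T$ and applying Jensen's inequality in an
eigenbasis of $M$, we find
\[
\partial_j^2F=\beta^2\int_0^1\ip{a_j}{e^{-u\beta M}a_j}
\ip{a_j}{e^{-(1-u)\beta M}a_j}\,du\le\beta^2|a_j|^2p_j\le\beta p_j.
\]
Therefore $\tr(\tau\nabla^2F)\le\tr(X\nabla^2F)\le\beta T$. On $B$ we have
$G_{jj}\le16\theta\le\alpha$. Moreover $\la_j\le\alpha$ and
$\eta_j\le\alpha+Z$. By~\eqref{generator} and~\eqref{drift},
\[
\frac{\CL F}{\alpha\beta}\le-F+4T+ZT\qquad\text{on }B.
\]
For $u\ge0$ we have $(4u-\frac12)e^{-\beta u}\le e^{-\beta/8}$ and
$ue^{-\beta u}\le e^{-\beta u}+e^{-\beta}$. Summing over the eigenvalues of $M$
gives, on $\{F<u_0\}$,
\[
-F+4T\le-F/2+Ne^{-\beta/8},\qquad T\le F+Ne^{-\beta}\le2u_0.
\]
Together with~\eqref{flux} and~\eqref{Z}, this yields
\begin{equation}\label{small}
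\BE[F;\ F<u_0]\le2Ne^{-\beta/8}+4u_0Ne^{-\beta/1024}\le6Nu_0e^{-\beta/1024}.
\end{equation}

\smallskip
\textit{Step 4: the set $B$ has almost full measure.}
Put
\[
h(t)=\nu\{M\ge tI\},\qquad t_1=\tfrac1{16}+\theta\log(2N),\qquad t_2=t_1+\theta<1.
\]
If the least eigenvalue of $M$ lies in $[t_1,t_2)$, then
$u_0/(2eN)\le F\le u_0/2$. By~\eqref{small},
\[
h(t_1)-h(t_2)\le12eN^2e^{-\beta/1024}\le\theta^2/8.
\]
The set $\{(x,t):M(x)\ge tI\}$ is convex, so $h$ is log-concave by Pr\'ekopa's
theorem. Also $h(0)=1$. Therefore, if $h(t_2)\ge1/2$, then
\[
-\log h(t_1)\le\frac{t_1}{\theta}\log\frac{h(t_1)}{h(t_2)}\le\frac\theta4,
\]
and $h(t_2)\ge1-\theta/4-\theta^2/8$. We have shown that
\begin{equation}\label{dichotomy}
\text{either}\quad h(t_2)<1/2\quad\text{or}\quad h(t_2)\ge1-\theta/2.
\end{equation}

To exclude the first alternative we vary $\alpha$. For each $a\ge1$ consider the
function
\[
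\ell\mapsto\log\int_P\prod_jx_j^{a-1}\,e^{-\ip\ell{x-\one}}\,dx,\qquad\ell\in L.
\]
Its Hessian is positive definite, and it tends to infinity with $|\ell|$
because $\one$ is an interior point of $P$. So it has a unique critical point,
which depends continuously on $a$. This means that our family contains exactly
one measure $\nu_a$ with exponent $a$ and barycentre $\one$, and that $\nu_a$ is
continuous in total variation. In particular $\nu_\alpha=\nu$. Each $\nu_a$ has
a normalized vector $\la$, so~\eqref{dichotomy} holds for every $\nu_a$.

Let $r$ be the largest value of a coordinate on $P$. Minus the logarithm of the
density of $\nu_a$ has Hessian at least $(a-1)r^{-2}I$. By the Brascamp--Lieb
inequality, each coordinate has variance at most $r^2/(a-1)$. So $\nu_a$
concentrates at $\one$ as $a\to\infty$. Since $M(\one)=I$ and $t_2<1$, the second
alternative in~\eqref{dichotomy} holds for large $a$. By continuity it holds for
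all $a$. Consequently
\begin{equation}\label{good}
\nu(B)\ge1-\theta/2.
\end{equation}

\smallskip
\textit{Step 5: conclusion.}
Apply~\eqref{laplace} to $s$ and to $-s$. By the Cauchy--Schwarz inequality,
\[
\nu(B)^2\le\BE\bigl[e^{\ip s\eta};B\bigr]\,\BE\bigl[e^{-\ip s\eta};B\bigr]
\le\exp\bigl(512\alpha|\Pi s|^2\bigr)\,w(s)\,w(-s).
\]
Now~\eqref{wlower} follows from~\eqref{good} and $w(-s)\le1$.

Finally write $\la_j=\alpha(1-\varepsilon)$, where $\varepsilon\ge0$ by Step~1.
Substitute $t=u/\alpha$ in~\eqref{mean}, and use~\eqref{wlower} for
$u\le U=\beta/32$. Since $e^y\ge1+y$,
\[
\frac1{1-\theta}\ge\int_0^Ue^{-u}\bigl(1+\varepsilon u-512\theta u^2\bigr)\,du
\ge1-e^{-U}+\frac\varepsilon2-1024\theta.
\]
Hence $\varepsilon\le C\theta$, which completes the proof of~\eqref{rates}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Rescale the coordinates so that $\bar x=\one$. The uniform measure is the
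measure $\nu$ with $\alpha=1$ and a normalized $\la\in R$. For $s\ge0$,
translation by $s$ gives
\[
\BP\{\xi\ge s\}=e^{-\ip\la s}w(-s).
\]
We have $|\Pi s|\le\sum_js_j|a_j|\le\sqrt\theta\,|s|_1$. So~\eqref{tails}
follows from~\eqref{normal}, \eqref{wlower} and~\eqref{rates}.

Now let $\theta\log^2N\to0$, and let $Y$ be the number of $j$ with
$\xi_j>\log N+t$. No coordinate is constant on $P$, since $\theta<1$, so the
coordinates have no atoms. By~\eqref{tails}, for fixed $k$ and uniformly in
distinct $j_1,\dots,j_k$,
\[
\BP\{\xi_{j_1},\dots,\xi_{j_k}>\log N+t\}=(1+o(1))N^{-k}e^{-kt}.
\]
Thus the $k$-th factorial moment of $Y$ tends to $e^{-kt}$. It follows that $Y$
converges to a Poisson variable with mean $e^{-t}$, and this
gives~\eqref{gumbel}.
\end{proof}

\section{The analytic centre}\label{sec-centre}
The barycentre of a polytope without symmetry is rarely known. The maximum
entropy model of~\cite{BH10} uses a different point, the \textit{analytic centre}
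$z$, at which $\sum_j\log x_j$ attains its maximum on $P$. We show that the two
points are close in every coordinate under one further condition. Put
\[
K=\max_i\sum_j|\Pi^z_{ij}|.
\]
This is the norm of $\Pi^z$ on $\ell^\infty$, so $K\ge1$.

\begin{theorem}\label{thm-centre}
Let $z$ be the analytic centre and $\theta=\theta(z)$. If $\theta\log N\le c$ and
$\theta K^2\le c$, then
\begin{equation}\label{centres}
|\bar x_j/z_j-1|\le CK\theta\qquad\text{for all }j.
\end{equation}
For any sequence of polytopes with $N\to\infty$, $\theta K^2\le c$ and
$\theta\log^2N\to0$, the limit~\eqref{gumbel} holds with $z$ in place of
$\bar x$.
\end{theorem}

\begin{proof}
Rescale so that $z=\one$. The gradient of $\sum\log x_j$ at $z$ is orthogonal to
$L$, so $\one\in R$. For $\alpha\ge1$ consider the measure on $P$ with density
proportional to $\prod x_j^{\alpha-1}$, and write its barycentre as $\one+u$,
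where $u=u(\alpha)\in L$. The function $u(\alpha)$ is continuous. It tends to
zero as $\alpha\to\infty$, since $\one$ is the unique maximizer of $\prod x_j$.

Suppose that $|u|_\infty\le1/(4K)$ for some $\alpha$. Then
$\theta(\one+u)\le3\theta$ by~\eqref{compare}. Our measure has a normalized
vector $\la$ that belongs to $R$. In the coordinates $x_j/(1+u_j)$ the barycentre
is $\one$, and the vector with entries $\la_j(1+u_j)$ is normalized. The
Proposition therefore gives
\[
\la_j(1+u_j)=\alpha(1+\varepsilon_j),\qquad|\varepsilon_j|\le C\theta.
\]
Equivalently,
\[
\la/\alpha-\one=-u+y,\qquad y_j=\frac{u_j^2+\varepsilon_j}{1+u_j}.
\]
The left side lies in $R$, so $u=(I-\Pi)y$. It follows that
\[
|u|_\infty\le2K\cdot\tfrac43\bigl(|u|_\infty^2+C\theta\bigr)
\le\tfrac23|u|_\infty+\tfrac83CK\theta.
\]
Thus $|u|_\infty\le1/(4K)$ implies $|u|_\infty\le8CK\theta$, and the last
quantity is at most $1/(8K)$ when $c$ is small enough. By continuity,
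$|u|_\infty\le8CK\theta$ for all $\alpha\ge1$. The case $\alpha=1$
is~\eqref{centres}.

For the second assertion, Theorem~\ref{thm-main} applies because
$\theta(\bar x)\le3\theta$. Replacing $\bar x$ by $z$ multiplies the maximum by
$1+O(K\theta)$. This does not affect the limit, since
$K\theta\log N=(K\sqrt\theta)(\sqrt\theta\log N)\to0$.
\end{proof}

\section{Doubly stochastic matrices and arrays}\label{sec-birkhoff}
Call $P$ \textit{transitive} if it is preserved by a transitive group of
permutations of the coordinates. For such polytopes the hypothesis of
Theorem~\ref{thm-main} involves only the number of equations. The main examples
are the polytopes of \textit{line-stochastic arrays}. These are nonnegative
$d$-dimensional arrays of side $n$ in which every line parallel to an axis has
sum~$1$. For $d=2$ they are the doubly stochastic matrices, and for $d=3$ they
are the fractional Latin squares.

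\begin{theorem}\label{thm-birkhoff}
The limit~\eqref{gumbel} holds for every sequence of transitive polytopes with
$N\to\infty$ and $m=o(N/\log^2N)$. In particular, let $\xi^*$ be the largest
entry of a uniformly random $d$-dimensional line-stochastic array of side $n$.
If $n\to\infty$ and $d^3=o(n/\log^2n)$, then
\[
\BP\{n\xi^*-d\log n\le t\}\to e^{-e^{-t}}\qquad\text{for all }t\in\BR.
\]
\end{theorem}

\begin{proof}
By symmetry, all coordinates of $\bar x$ are equal, and so are all diagonal
entries of $\Pi^{\bar x}$. Hence $\theta(\bar x)=m/N$, and
Theorem~\ref{thm-main} applies.

For line-stochastic arrays, $N=n^d$ and $\bar x=\one/n$. The space $L$ is the
$d$-th tensor power of the hyperplane $\sum y_i=0$ in $\BR^n$. So
\[
m/N=1-(1-1/n)^d\le d/n,\qquad\theta(\bar x)\log^2N\le d^3(\log^2n)/n.\qedhere
\]
\end{proof}

For $d=2$ this sharpens the bound of~\cite{CDS} to a limit law. For fixed
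$d\ge3$ the number of equations has order $N^{1-1/d}$, far beyond the range of
the asymptotic formula in~\cite{BH10}.

\section{Transportation polytopes and fractional matchings}\label{sec-transport}
Consider the polytope of nonnegative $p\times q$ matrices with prescribed
positive row and column sums. Its analytic centre $(z_{ij})$ is the unique
positive matrix with these sums for which $1/z_{ij}$ has the form $u_i+v_j$. In
the next theorem the shorter side of the matrix may be polylogarithmic in the
longer one.

\begin{theorem}\label{thm-transport}
Fix $\omega\ge1$. Suppose that $\max z_{ij}\le\omega\min z_{ij}$, that
$p,q\to\infty$, and that $\min(p,q)/\log^2(pq)\to\infty$. Then
\[
\BP\bigl\{\max_{i,j}\xi_{ij}/z_{ij}-\log(pq)\le t\bigr\}\to e^{-e^{-t}}
\qquad\text{for all }t\in\BR.
\]
\end{theorem}

\begin{proof}
By symmetry $\theta(\one)=(p+q-1)/(pq)$, so~\eqref{compare} gives
$\theta(z)\le\omega^2(1/p+1/q)$. By Theorem~\ref{thm-centre}, it remains to bound
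$K$ in terms of $\omega$.

Scale the margins so that $1\le z_{ij}\le\omega$, and let $|f|_\infty\le1$. The
projection $\Pi^zf$ has entries $z_{ij}(u_i+v_j)$ for some vectors $u$ and $v$.
They satisfy
\[
\sum_jz_{ij}^2(u_i+v_j)=\sum_jz_{ij}f_{ij}
\]
for every row, and the analogous equation for every column. Hence
\begin{equation}\label{average}
\Bigl|u_i+\sum_j\pi_{ij}v_j\Bigr|\le1,\qquad
\pi_{ij}=\frac{z_{ij}^2}{\sum_kz_{ik}^2}\ge\frac1{\omega^2q}.
\end{equation}
Write $\osc u=\max u_i-\min u_i$. From~\eqref{average} we get
$\osc u\le(1-\omega^{-2})\osc v+2$. The column equations give the same
inequality with $u$ and $v$ exchanged. So both oscillations are at most
$2\omega^2$. Using~\eqref{average} again, we find $|u_i+v_j|\le2\omega^2+1$.
Thus $K\le\omega(2\omega^2+1)$.
\end{proof}

A \textit{fractional perfect matching} of a graph is a nonnegative weighting of
its edges with total weight $1$ at every vertex. For a bipartite graph it is a
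doubly stochastic matrix with a prescribed pattern of zeros. In a sparse graph
the number of equations is close to the number of variables.

\begin{theorem}\label{thm-graphs}
Fix $\gamma\in(0,1)$. Consider $\Delta$-regular graphs on $n\to\infty$ vertices
whose adjacency matrices have no eigenvalues in the open interval
$(-\Delta,-(1-\gamma)\Delta)$. Let $\xi^*$ be the largest weight in a uniformly
random fractional perfect matching. If $\Delta/\log^2n\to\infty$, then
\[
\BP\{\Delta\xi^*-\log(n\Delta/2)\le t\}\to e^{-e^{-t}}
\qquad\text{for all }t\in\BR.
\]
\end{theorem}

\begin{proof}
Here $A$ is the incidence matrix of vertices and edges, and $N=n\Delta/2$. The
vector $\one$ lies in the row space of $A$, so $z=\one/\Delta$. Let $H$ be the
adjacency matrix divided by $\Delta$. Then $AA^T=\Delta(I+H)$, and the nonzero
eigenvalues of this matrix are at least $\gamma\Delta$. Each column of $A$ has
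squared length $2$. Hence $\theta(z)\le2/(\gamma\Delta)$.

The matrix $V=(I-H)/2$ has norm at most $1$ on $\ell^\infty$. On the range of
$A$ its eigenvalues lie in $[0,1-\gamma/2]$. Since $I+H=2(I-V)$,
\[
\Pi^z=\frac1{2\Delta}\sum_{k\ge0}A^TV^kA.
\]
If $|f|_\infty\le1$, then $|Af|_\infty\le\Delta$, and so
\[
|V^kAf|_\infty\le\Delta\min\{1,\sqrt n\,(1-\gamma/2)^k\}.
\]
The $\ell^\infty$ norm of $A^T$ is $2$. Summing over $k$, we get
$K=O(\gamma^{-1}\log n)$. Therefore both $\theta(z)K^2$ and $\theta(z)\log^2N$
tend to zero, and Theorem~\ref{thm-centre} applies.
\end{proof}

\section{Order statistics}
The estimate~\eqref{tails} allows different thresholds for different
coordinates. It therefore determines the joint limit of any fixed number of the
largest ones.

\begin{theorem}\label{thm-order}
Suppose that $N\to\infty$ and $\theta(\bar x)\log^2N\to0$. Then, on every
half-line $(t,\infty)$, the points $\xi_j/\bar x_j-\log N$ converge to the Poisson
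process with intensity $e^{-u}\,du$. For fixed $k$, the $k$ largest points have
the limiting joint density
\[
\exp\bigl(-t_1-\dots-t_k-e^{-t_k}\bigr),\qquad t_1>\dots>t_k.
\]
Under the hypotheses of the second part of Theorem~\ref{thm-centre}, the same
holds with $z$ in place of $\bar x$.
\end{theorem}

\begin{proof}
Put $Y_j=\xi_j/\bar x_j-\log N$. By~\eqref{tails}, for fixed $u_1,\dots,u_r$ and
uniformly in distinct $j_1,\dots,j_r$,
\[
N^r\,\BP\{Y_{j_1}>u_1,\dots,Y_{j_r}>u_r\}\to e^{-u_1-\dots-u_r}.
\]
Take differences in each variable. For any intervals $I_1,\dots,I_r$ that are
bounded from below, we obtain, again uniformly,
\[
N^r\,\BP\{Y_{j_1}\in I_1,\dots,Y_{j_r}\in I_r\}\to\prod_{i=1}^r\int_{I_i}e^{-u}\,du.
\]
So the joint factorial moments of the numbers of points in disjoint intervals
converge to those of independent Poisson variables with means
$\int_Ie^{-u}\,du$. This proves the first assertion, unbounded intervals
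included.

The $k$ largest points of the limiting process lie at $t_1>\dots>t_k$ when it has
points at these positions and no other point above $t_k$. This gives the stated
density. Finally, by~\eqref{centres}, passing from $\bar x$ to $z$ moves the
points in any bounded interval by $O(K\theta(z)\log N)=o(1)$.
\end{proof}

\end{document}
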